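# Generic s-limit shadowing in all dimensions: true for maps, false for conservative homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobok, Činč, Oprocha and Troubetzkoy proved that s-limit shadowing is generic for continuous circle maps and for those preserving Lebesgue measure. We prove that a stronger, uniform property is generic on every compact connected manifold, with or without boundary, and on every finite connected graph. This holds among continuous maps, among continuous surjections, and among measure-preserving maps. In contrast, a generic measure-preserving homeomorphism of a compact connected manifold of dimension at least two does not have s-limit shadowing. These results answer two questions of the same authors.

## 1. Introduction

Let $X$ be a compact metric space. Let $C(X)$ be the space of its continuous self-maps, with the uniform metric $\rho$. A finite or infinite sequence $(x_k)$ is a *$\delta$-pseudo-orbit* of $f\in C(X)$ if all its *errors* $\operatorname{dist}(f(x_k),x_{k+1})$ are less than $\delta$. A point $z$ *$\varepsilon$-traces* it if $\operatorname{dist}(f^k(z),x_k)<\varepsilon$ for all $k$.

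The map $f$ has *shadowing* if for every $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\varepsilon$-traced by some $z$. It has *s-limit shadowing* if moreover $\delta$ can be chosen so that, whenever the errors tend to $0$, some $\varepsilon$-tracing point satisfies $\operatorname{dist}(f^k(z),x_k)\to0$. A property is *generic* if it holds on a dense $G_\delta$ set.

### Previous results

- Bobok, Činč, Oprocha and Troubetzkoy [3] proved that s-limit shadowing is generic in $C(\mathbb S^1)$ and among Lebesgue measure-preserving circle maps. For Lebesgue measure-preserving interval maps they proved that it is dense [4].
- Mazur and Oprocha [11] proved that it is dense among continuous maps, and among continuous surjections, of a compact manifold.
- Kawaguchi [9] proved that a generic homeomorphism of a closed differentiable manifold does not have it. His proof uses repelling chain components and points that are not chain recurrent, so it does not apply to conservative homeomorphisms.
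- Ordinary shadowing is generic in many settings [10, 12, 13, 15]. In particular, Guihéneuf and Lefeuvre [8] proved this for conservative homeomorphisms in dimension at least two.

Two questions were left open.

**Question A** ([3, Question 1], [5, Question A]). Is s-limit shadowing generic among Lebesgue measure-preserving interval maps?

**Question B** ([5, Question B]). Is it generic among volume-preserving homeomorphisms of manifolds of dimension greater than one?

### New results

For a sequence $(x_k)_{k\ge0}$ put
$$e_k=\sup_{j\ge k}\operatorname{dist}(f(x_j),x_{j+1})\quad(k\ge0),\qquad e_{-2}=e_{-1}=e_0 .$$
We say that $f$ has **uniform s-limit shadowing** if there are $\delta>0$ and a nondecreasing function $\omega:[0,\delta)\to[0,\infty)$, with $\lim_{t\to0}\omega(t)=\omega(0)=0$, such that every sequence with $e_0<\delta$ admits a point $z$ with
$$\operatorname{dist}(f^k(z),x_k)\le\omega(e_{k-2})\qquad\text{for all }k\ge0. \tag{1}$$

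This clearly implies s-limit shadowing, and hence limit shadowing [1]. It is strictly stronger. By (1), a pseudo-orbit with finitely many nonzero errors eventually coincides with its tracing orbit. This fails for hyperbolic toral automorphisms, which do have s-limit shadowing.

Manifolds are topological and may have boundary. A Borel probability measure $\mu$ on a manifold or a finite graph is *good* if it is nonatomic, positive on nonempty open sets, and zero on the manifold boundary. Write $C_\mu(X)$ for the continuous maps preserving $\mu$, and $H_\mu(X)$ for the homeomorphisms preserving $\mu$.

**Theorem A.** *Let $X$ be a compact connected manifold of dimension $d\ge1$, or a finite connected graph with at least one edge. Uniform s-limit shadowing is generic in $C(X)$, in the space of continuous surjections of $X$, and in $C_\mu(X)$ for every good measure $\mu$.*

**Theorem B.** *Let $M$ be a compact connected manifold of dimension $d\ge2$, and let $\mu$ be a good measure. A generic $g\in H_\mu(M)$ does not have s-limit shadowing. More precisely, there is $\varepsilon>0$ such that, for every $\delta>0$, some $\delta$-pseudo-orbit with only finitely many nonzero errors is not $\varepsilon$-traced by any orbit asymptotic to it.*

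Theorem A answers Question A positively and improves the density theorem of [11] to genericity. It contains both theorems of [3], and its conclusion is stronger even on the circle. Theorem B answers Question B negatively on every such manifold. Together with [8], it shows that a generic conservative homeomorphism has shadowing but not s-limit shadowing.

Tracing through marked sets that cover one another is a standard method [10, 11, 12, 15]. The idea of waiting one step before passing to a finer scale comes from [3]. We combine these with a general lemma that restores invariance of the measure, and we need no compatibility between different scales.

As in [9], the bad pseudo-orbits in Theorem B jump onto an invariant set that no tracing orbit can approach. The main task is to create such a set while preserving volume.

## 2. A covering criterion

In Sections 2–4, $X$ is as in Theorem A. Let $S$ be its boundary if it is a manifold, and its vertex set if it is a graph (then $d=1$). Thus $X_0=X\setminus S$ is a dense open set and a $d$-manifold without boundary. Put
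$$K_n=\{x:\operatorname{dist}(x,S)\ge1/n\},$$
with $K_n=X$ if $S=\emptyset$.

An **$n$-scheme** for $f$ is a finite cover of $X$ by closed sets $C_i$ of diameter less than $1/n$, together with nonempty compact *marked sets* $Q_i\subset C_i$, such that:

- **(a)** if $f(C_i)\cap C_j\ne\emptyset$, then $Q_j\subset\operatorname{int}f(Q_i)$;
- **(b)** $f(C_i\setminus Q_i)\cap K_n\subset\operatorname{int}f(Q_i)$ for every $i$.

**Proposition 1.** *If $f(S)\cap S=\emptyset$ and $f$ has an $n$-scheme for every $n$, then $f$ has uniform s-limit shadowing.*

*Proof.* By compactness there is $n_0$ such that, for every $x$, at least one of $x$ and $f(x)$ lies in $K_{n_0}$.

*Claim.* Fix an $n$-scheme with $n\ge n_0$. For all sufficiently small $\delta>0$, every $\delta$-pseudo-orbit $x_0,\dots,x_3$ with $x_k\in C_{i_k}$ has two properties:

- $Q_{i_{k+1}}\subset f(Q_{i_k})$ for $k=0,1,2$;
- for some $k\in\{0,1,2\}$, the $\delta$-ball about $x_{k+1}$ lies in $f(Q_{i_k})$.

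Suppose there are counterexamples with $\delta\to0$. Pass to a subsequence along which the indices $i_k$ are constant and the points converge to an orbit segment $u_0,\dots,u_3$, with $u_k\in C_{i_k}$. By (a), $Q_{i_{k+1}}\subset\operatorname{int}f(Q_{i_k})$, so the first property holds.

Choose $j\in\{2,3\}$ with $u_j\in K_n$. If $u_{j-1}\in Q_{i_{j-1}}$, then $u_{j-1}\in\operatorname{int}f(Q_{i_{j-2}})$. Otherwise (b) gives $u_j\in\operatorname{int}f(Q_{i_{j-1}})$. In both cases the second property holds far along the subsequence. This contradiction proves the claim.

Choose inductively integers $n_0\le n_1<n_2<\cdots$ and numbers $\delta_1>\delta_2>\cdots$ tending to $0$, so that the claim holds for $(n_l,\delta_l)$ and $1/n_{l+1}<\delta_l$.

Let $(x_k)$ satisfy $e_0<\delta_1$. For each $l$ and $k$, choose a member of the $n_l$-scheme containing $x_k$, and let $Q(l,k)$ be its marked set. Put $Q(\infty,k)=\{x_k\}$. The function
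$$\ell(k)=\sup\{l:e_k<\delta_l\}\in\{1,2,\dots,\infty\}$$
is nondecreasing. For $l\le\ell(k)$ we have $Q(l,k+1)\subset f(Q(l,k))$.

Call $k$ a *switching time for $l$* if $Q(l',k+1)\subset f(Q(l,k))$ for all $l'$ with $l\le l'\le\infty$. For $l'>l$, the set $Q(l',k+1)$ lies in the $\delta_l$-ball about $x_{k+1}$. So the claim gives:
$$\text{if } l\le\ell(k),\text{ one of }k,\ k+1,\ k+2\text{ is a switching time for }l. \tag{2}$$
For $l=\infty$ this is immediate, because then $e_k=0$.

Set $m(0)=\ell(0)$. Set $m(k+1)=\ell(k+1)$ if $k$ is a switching time for $m(k)$, and $m(k+1)=m(k)$ otherwise. Then $m$ is nondecreasing and $m\le\ell$. The nonempty compact sets $J_k=Q(m(k),k)$ satisfy $J_{k+1}\subset f(J_k)$. By compactness there is $z$ with $f^k(z)\in J_k$ for all $k$.

By (2), the first alternative in the definition of $m$ occurs at least once in any three consecutive steps. Hence $m(k)\ge\ell(k-2)$ for all $k\ge0$. Thus (1) holds with $\omega(0)=0$ and $\omega(t)=1/n_l$ for $\delta_{l+1}\le t<\delta_l$. ∎

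## 3. Two perturbation lemmas

We use the maximum norm on $\mathbb R^d$ and write $\mathbb D=[-1,1]^d$. A *chart* is a homeomorphism $\phi$ from $\mathbb R^d$ onto an open subset of $X_0$. A *cube* is a set $\phi(\mathbb D)$, where $\phi$ is a chart. Connected open subsets of $X$ are path connected.

**Lemma 2.** *Let $f\in C(X)$, let $Q=\phi(\mathbb D)$ be a cube, and let $D=\phi(r\mathbb D)$ with $0<r<1$. Let $O\supset f(Q)$ be connected and open, and let $h:D\to O$ be continuous. There is $g\in C(X)$ with*
$$g=f\text{ off }\operatorname{int}Q,\qquad g=h\text{ on }D,\qquad f(Q)\subset g(Q)\subset O .$$

*Proof.* Work in the chart, and choose $r<r_1<r_2<1$. Put
$$g(x)=h\Big(r\,\frac{r_1-|x|}{r_1-r}\,\frac{x}{|x|}\Big)\quad(r\le|x|\le r_1),\qquad g(x)=f\Big(\frac{|x|-r_2}{1-r_2}\,\frac{x}{|x|}\Big)\quad(r_2\le|x|\le1).$$
For $r_1\le|x|\le r_2$, put $g(x)=\gamma(|x|)$, where $\gamma$ is a path in $O$ from $h(0)$ to $f(0)$. ∎

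The next lemma restores invariance of the measure. It is essential that $\mathcal W_\eta$ does not depend on $f$.

**Lemma 3.** *Let $\mu$ be good and $\eta>0$. There is a weak-star neighbourhood $\mathcal W_\eta$ of $\mu$, in the space of probability measures, with the following property. If $f\in C(X)$ and $f_*\mu\in\mathcal W_\eta$, then some $g\in C_\mu(X)$ satisfies $\rho(f,g)\le\eta$ and $g|_S=f|_S$.*

*Proof.* **Step 1.** We find a neighbourhood $\mathcal V_\eta$ of $\mu$ such that, whenever $f_*\mu\in\mathcal V_\eta$,
$$\mu\in\overline{\{g_*\mu:\ g\in C(X),\ \rho(f,g)\le\eta,\ g|_S=f|_S\}}. \tag{3}$$

Choose $r>0$ such that every set of diameter at most $3r$ lies in a connected open set of diameter less than $\eta$.

Partition $X$ into finitely many Borel sets $A_i$ of diameter less than $r$, with $\mu(\partial A_i)=0$ and $a_i:=\mu(A_i)>0$. To obtain these, make a finite cover by small metric balls with null boundaries disjoint. Then merge each null piece with a piece of positive measure whose closure it meets.

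Join $i\ne j$ by an edge if $\overline{A_i}\cap\overline{A_j}\ne\emptyset$. The resulting graph is connected, because $X$ is. By the portmanteau theorem,
$$\mathcal V_\eta=\Big\{\nu:\ \sum_i|\nu(A_i)-a_i|<\min_i a_i\Big\}$$
is a neighbourhood of $\mu$.

Suppose $f_*\mu\in\mathcal V_\eta$, and put $b_i=\mu(f^{-1}A_i)$. Send the positive excesses $b_i-a_i$ to the deficits along simple paths in the graph. For $i\ne j$, let $\pi_{ij}$ be the total mass sent along the edge from $i$ to $j$. The total mass sent is less than $\min_i a_i$, so
$$\pi_{ii}:=b_i-\sum_{j\ne i}\pi_{ij}=a_i-\sum_{j\ne i}\pi_{ji}\ge0 .$$
Thus $(\pi_{ij})$ has row sums $b_i$ and column sums $a_j$.

Since $\mu$ is nonatomic, we can split $f^{-1}(A_i)$ into Borel sets $Y_{ij}$ of measure $\pi_{ij}$, where $j$ is equal or adjacent to $i$. Then $\bigcup_iY_{ij}$ has measure $a_j$.

There are finitely supported measures $\nu$ arbitrarily close to $\mu$ with $\nu(A_j)=a_j$ for all $j$. Fix one. By nonatomicity there is a Borel map $T:X\to X$ with finitely many values that sends $\bigcup_iY_{ij}$ into $A_j$ and satisfies $T_*\mu=\nu$. We have $\operatorname{dist}(T(x),f(x))\le2r$ for all $x$.

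Fix $\theta>0$. By regularity, there are finitely many disjoint compact sets $Z_s\subset X_0$ of total measure greater than $1-\theta$, each contained in the image of a chart and in a level set $\{T=y_s\}$. In the chart of $Z_s$ take a cubical grid whose hyperplanes are $\mu$-null, and keep the cubes that meet $Z_s$. If the grids are fine enough, cubes belonging to different $s$ are disjoint, and every kept cube $Q$ has $\operatorname{diam}f(Q)<r$.

For such a cube, $f(Q)\cup\{y_s\}$ lies in a connected open set of diameter less than $\eta$. Apply Lemma 2 to each kept cube, with $h\equiv y_s$ and with $D$ carrying almost all the measure of $Q$. We get $g\in C(X)$ with $\rho(f,g)\le\eta$ and $g|_S=f|_S$, which agrees with $T$ on a set of measure greater than $1-\theta$. Letting $\theta\to0$ and $\nu\to\mu$ proves (3).

**Step 2.** Put $\mathcal W_\eta=\mathcal V_{\eta/2}$ and $f_0=f$. Using (3) repeatedly, choose maps $f_k$ equal to $f$ on $S$ such that
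$$\rho(f_{k-1},f_k)\le2^{-k}\eta,\qquad (f_k)_*\mu\in\mathcal V_{2^{-k-1}\eta},\qquad (f_k)_*\mu\to\mu .$$
Their uniform limit is the required map. ∎

## 4. Proof of Theorem A

Let $\mathcal C$ be one of the three spaces in Theorem A. It is closed in $C(X)$, hence complete. By Proposition 1 and Baire's theorem, it suffices to prove the next two statements.

**Lemma 4.** *The maps with $f(S)\cap S=\emptyset$ form an open dense subset of $\mathcal C$.*

*Proof.* Openness is clear. Let $f\in\mathcal C$. There is a homotopy $H_s:S\to X$, $0\le s\le1$, with arbitrarily small tracks, such that $H_0=f|_S$ and $H_1(S)\subset X_0$. For a manifold, push inwards along a collar, which exists by [6]. For a graph, move the finitely many points $f(x)$, $x\in S$, along edges.

Let $L$ be a thin closed collar of $S$; for a graph, take a union of small closed stars of the vertices. Let $c:X\to X$ be a map close to the identity that retracts $L$ onto $S$ and sends $\overline{X\setminus L}$ onto $X$. Let $s:L\to[0,1]$ be continuous, equal to $1$ on $S$ and to $0$ on the frontier of $L$.

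Define $g=f\circ c$ outside $L$, and $g(x)=H_{s(x)}(c(x))$ on $L$. Then $g$ is continuous and arbitrarily close to $f$. Moreover $g(S)\subset X_0$ and $g(X)\supset f(X)$. This settles the first two spaces.

If $f\in C_\mu(X)$, then $g_*\mu$ is arbitrarily close to $\mu$. Lemma 3 replaces $g$ by a nearby element of $C_\mu(X)$ with the same restriction to $S$. ∎

**Proposition 5.** *For every $n$, the set of maps having an $n$-scheme contains an open dense subset of $\mathcal C$.*

*Proof.* Fix $f\in\mathcal C$ and $\eta>0$.

**The cover.** By Bing's partition theorem [2], a locally connected metric continuum contains finitely many disjoint connected open sets, of arbitrarily small diameter, whose union is dense. Take such nonempty sets $V_i\subset X$, and put $C_i=\overline{V_i}$. Note that $V_i\cap C_j=\emptyset$ for $i\ne j$.

Write $i\to j$ if $f(C_i)\cap C_j\ne\emptyset$. We take the $V_i$ so small that
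$$\operatorname{diam}C_i<1/n,\qquad \operatorname{diam}\bigcup_{j:\,i\to j}C_j<\eta .$$
Choose cubes $Q_i\subset V_i$.

Let $O_i$ be the component of the open set $X\setminus\bigcup_{j:\,i\not\to j}C_j$ that contains the connected set $f(C_i)$. It is open and has diameter less than $\eta$.

If $i\to j$, then $O_i$ meets $C_j$ and hence meets $V_j$. Since $V_j$ is connected and misses every other $C_l$, we get $V_j\subset O_i$. Therefore the compact set
$$Y_i=\big(f(C_i)\cap K_n\big)\cup\bigcup_{j:\,i\to j}Q_j$$
lies in $O_i\cap X_0$. Choose finitely many charts $\phi_{i\alpha}:\mathbb R^d\to O_i\cap X_0$ with
$$Y_i\subset U_i:=\bigcup_\alpha\phi_{i\alpha}(\operatorname{int}\mathbb D).$$
Choose also a connected open set $O_i'$, with $\overline{O_i'}\subset O_i$, that contains $f(C_i)$ and all the sets $\phi_{i\alpha}(2\mathbb D)$.

**The margin.** Choose $r\in(0,\eta)$ so small that:

1. every continuous $u:2\mathbb D\to X$ within $r$ of $\phi_{i\alpha}|_{2\mathbb D}$ has $\phi_{i\alpha}(\mathbb D)$ in its image;
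2. every point of $K_n$ within $r$ of $f(C_i)$ lies in $U_i$;
3. $\operatorname{dist}(O_i',C_j)>r$ whenever $i\not\to j$.

Conditions 2 and 3 hold for small $r$ by compactness. For condition 1, take $r$ so small that $\phi_{i\alpha}^{-1}u$ is defined and within $1$ of the identity. For $y\in\mathbb D$, the map $x\mapsto y+x-\phi_{i\alpha}^{-1}u(x)$ then sends $2\mathbb D$ into itself. By Brouwer's theorem it has a fixed point $x$, and $u(x)=\phi_{i\alpha}(y)$.

**The perturbation.** Choose disjoint cubes $Q_{i\alpha}\subset Q_i$. Apply Lemma 2 to each, taking $O=O_i'$ and taking $h$ to be a homeomorphism $D\to2\mathbb D$ followed by $\phi_{i\alpha}$. The resulting map $g$ satisfies
$$g(C_i)\subset O_i',\qquad g=f\text{ on }C_i\setminus Q_i,\qquad \rho(f,g)<\eta,\qquad g(X)\supset f(X).$$

Let $g'\in C(X)$ satisfy $\rho(g,g')<r$. We check that $(C_i,Q_i)$ is an $n$-scheme for $g'$. Condition 1 gives $U_i\subset\operatorname{int}g'(Q_i)$. If $g'(C_i)$ meets $C_j$, then $i\to j$ by condition 3, so $Q_j\subset U_i$. This proves (a). If $x\in C_i\setminus Q_i$ and $g'(x)\in K_n$, then $g'(x)$ is within $r$ of $f(x)$, so $g'(x)\in U_i$ by condition 2. This proves (b).

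For the first two spaces, $g\in\mathcal C$ and we are done.

Suppose $\mathcal C=C_\mu(X)$. The number $r$ was fixed before the cubes $Q_{i\alpha}$, and $g=f$ outside these cubes. We may therefore choose them with total measure so small that $g_*\mu\in\mathcal W_{r/2}$. Lemma 3 gives $\tilde g\in C_\mu(X)$ with $\rho(g,\tilde g)\le r/2$. Then $\rho(f,\tilde g)<2\eta$, and every map at distance less than $r/2$ from $\tilde g$ has an $n$-scheme. ∎

This proves Theorem A.

## 5. Conservative perturbations and saddle blocks

From now on, $M$ and $\mu$ are as in Theorem B. With the uniform topology, $H_\mu=H_\mu(M)$ is a separable, completely metrizable topological group.

The Oxtoby–Ulam theorem [14] says that every good measure on a cube is carried to normalized Lebesgue measure by a homeomorphism of the cube. Every interior point of $M$ lies inside a cube with $\mu$-null boundary. It therefore has a *volume chart*: an open neighbourhood identified with an open subset of $\mathbb R^d$, on which $\mu$ is a constant multiple of Lebesgue measure.

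Affine changes of coordinates preserve volume charts. A volume-preserving homeomorphism with compact support in a volume chart extends by the identity to an element of $H_\mu$.

We need the following form of a standard lemma on moving finitely many points.

**Lemma 6.** *Let $\Omega\subset\mathbb R^d$ be open, with $d\ge2$. Let $a_1,\dots,a_m$ be distinct points, and let $b_1,\dots,b_m$ be distinct points. Suppose each pair $a_i,b_i$ lies in a connected subset of $\Omega$ of diameter less than $\eta$. Then there is a volume-preserving homeomorphism $\chi$, with compact support in $\Omega$, such that $\chi(a_i)=b_i$ for all $i$ and $|\chi(x)-x|\le2^{d+2}\eta$ for all $x$.*

*Proof.* The compactly supported volume-preserving homeomorphisms of a connected open set act transitively on it. Indeed, a point can be sent to any nearby point by rotating the Euclidean spheres about their midpoint, through an angle that depends on the radius and vanishes outside a small ball. So all orbits are open.

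Enlarge the given connected sets to connected open sets $O_i\subset\Omega$ of diameter less than $\eta$. Assume first that all $2m$ points are distinct. The set $O_i\setminus\{a_j,b_j:j\ne i\}$ is connected, so it supports some $\chi_i$ with $\chi_i(a_i)=b_i$. The composition of all the $\chi_i$, in any order, sends each $a_i$ to $b_i$.

Each $O_i$ lies in an open cube of one of the $2^d$ grids with vertex sets $\eta\sigma+2\eta\mathbb Z^d$, where $\sigma\in\{0,1\}^d$. Group the $\chi_i$ accordingly. The composition of one group preserves every cube of its grid, so it moves points by at most $2\eta$. Composing the groups gives displacement at most $2^{d+1}\eta$.

In general, apply this twice, passing through new distinct intermediate points in the sets $O_i$. ∎

Write points of $\mathbb R^d$ as $(t,y)\in\mathbb R\times\mathbb R^{d-1}$. Let $W$ be a volume chart containing $B=[-1,1]^d$, and put $B^\pm=B\cap\{t=\pm1\}$. For $g\in H_\mu$ and $k\ge1$, write
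$$F=g^k,\qquad G=g^{-k}.$$
We call $B$ a **block of period $k$** for $g$ if:

- **(B0)** $g^j(B)\cap B=\emptyset$ for $0<j<k$, and $G(B)\subset W$;
- **(B1)** if $x\in B$ and $|t(Gx)|\le1$, then $|y(Gx)|<1$;
- **(B2)** $t\circ G<-1$ on $B^-$, and $t\circ G>1$ on $B^+$.

For fixed $W$, $B$ and $k$, these are open conditions on $g$. The model is a saddle of $F$ with one stable direction, so that orbits enter $B$ either from the left or from the right.

**Lemma 7.** *A block contains a nonempty compact set $\Lambda$ with $F(\Lambda)=\Lambda$.*

*Proof.* By (B1) and (B2), every path in $B$ from $B^-$ to $B^+$ has a subpath whose $G$-image is again such a path. Nested subpaths give a point whose forward $G$-orbit stays in $B$. Take its $\omega$-limit set under $G$. ∎

The creation of persistent periodic behaviour by conservative perturbations goes back at least to [7]. We prove the version we need.

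**Lemma 8.** *Let $p\in\operatorname{int}M$ have least period $k$ under $g\in H_\mu$, and let $U$ be a neighbourhood of $p$. There is $\psi\in H_\mu$, supported in $U$, such that $g\circ\psi^{-1}$ has a block of period $k$ inside $U$.*

*Proof.* Shrink $U$ to a volume chart with $p=0$ and $g^j(U)\cap U=\emptyset$ for $0<j<k$. If $\psi$ is supported in $U$, then $g'=g\psi^{-1}$ has the same disjointness property, and $(g')^{-k}=\psi G$ on $U$.

Choose $r>0$ with $[-5r,5r]^d\subset U$. Choose $a\in(0,r)$ such that $G([-a,a]^d)$ lies in the Euclidean ball of radius $r/2$ about $0$.

The two points $G(\pm a,0)$ are distinct. Translate their midpoint to $0$ and then rotate, to get a rigid motion $R$ with $RG(\pm a,0)=(\pm c,0)$ for some $c>0$. Choose $b\in(0,a)$ so small that, for the box
$$B=[-a,a]\times[-b,b]^{d-1},$$
we have $\pm t>c/2$ on the image under $RG$ of the face $B\cap\{t=\pm a\}$. The set $RG(B)$ lies in the Euclidean ball of radius $r$.

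Take $\lambda>1$ with $a/\lambda<c/2$ and $r\lambda^{-1/(d-1)}<b$. Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $1$ for $|t|\le a/\lambda$ and to $0$ for $|t|\ge2a/\lambda$. Put
$$\alpha(t)=t+(\lambda-1)\int_0^t\beta,\qquad \Psi(t,y)=\big(\alpha(t),\ \alpha'(t)^{-1/(d-1)}y\big).$$
Then $\Psi$ is a volume-preserving diffeomorphism, $\alpha'\ge1$, and $|\alpha(t)-t|\le2a$.

If $|\alpha(t)|\le a$, then $|t|\le a/\lambda$ and $\alpha'(t)=\lambda$. If $\pm t>c/2$, then $\pm\alpha(t)>a$. So, after rescaling $B$ to $[-1,1]^d$, the map $\Psi RG$ satisfies (B1) and (B2).

It remains to find $\psi$ equal to $\Psi R$ on $G(B)$. Join the identity to $\Psi R$ by a smooth volume-preserving isotopy of $\mathbb R^d$: first translate, then rotate, then use the formula for $\Psi$ with $(1-s)t+s\alpha(t)$ in place of $\alpha$. During this isotopy, $G(B)$ stays in $[-3r,3r]^d$.

The generating vector field $Z_s$ is divergence free. By the Poincaré lemma, $\iota_{Z_s}\mathrm{vol}=\mathrm d\zeta_s$ for a smooth family of $(d-2)$-forms $\zeta_s$. Multiply $\zeta_s$ by a cutoff equal to $1$ on $[-4r,4r]^d$ and supported in $[-5r,5r]^d$. The time-one map of the corresponding divergence-free field is the required $\psi$. ∎

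**Corollary 9.** *The maps having a block form an open dense subset of $H_\mu$.*

*Proof.* Only density needs proof. Let $g\in H_\mu$, and let $U$ be a small connected volume chart. By Poincaré recurrence, there is a least $k\ge1$ with $g^k(U)\cap U\ne\emptyset$. Choose $x\in U$ with $g^k(x)\in U$. By Lemma 6, some $\chi\in H_\mu$ supported in $U$ sends $g^k(x)$ to $x$. Then $g^k(x)$ is periodic for $g\chi$, and Lemma 8 applies. ∎

## 6. Proof of Theorem B

Fix $W$, $B$ and $k$, and let $\mathcal U\subset H_\mu$ be the open set of maps for which $B$ is a block of period $k$. For $g\in\mathcal U$, define the *left entrance*
$$E=E_g=\{x\in B:t(Gx)\le-1\}.$$
This set is compact. By (B2), it misses $B^+$ and is a neighbourhood of $B^-$ in $B$.

A **$\delta$-trap** for $g$ consists of:

- a compact set $N\subset B$ with $E\subset N$ and $F(N)\cap B\subset N$;
- a nonempty compact set $\Lambda\subset B\setminus N$ with $F(\Lambda)=\Lambda$;
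- a finite $\delta$-pseudo-orbit of $F$ in $B$ that starts in $E$ and ends in $\Lambda$.

A true orbit entering from the left is confined to $N$ for as long as it stays in $B$. The pseudo-orbit escapes to $\Lambda$.

**Lemma 10.** *If $g\in\mathcal U$ has a $\delta$-trap for every $\delta>0$, then $g$ satisfies the conclusion of Theorem B.*

*Proof.* Suppose not. Then for each $n$ there is $\delta_n>0$ such that every $\delta_n$-pseudo-orbit of $g$ with finitely many nonzero errors is $1/n$-traced by an orbit asymptotic to it. The same holds for $F=g^k$, as one sees by inserting the intermediate $g$-iterates.

Take a $\delta_n$-trap, with sets $N_n$ and $\Lambda_n$. Continue its pseudo-orbit by the true $F$-orbit of its last point, and let $z_n$ be a tracing point as above. Then
$$\operatorname{dist}(z_n,E)<\tfrac1n,\qquad \operatorname{dist}(F^jz_n,B)<\tfrac1n\ \ (j\ge0),\qquad \lim_{j\to\infty}\operatorname{dist}(F^jz_n,\Lambda_n)=0. \tag{4}$$

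By (B1) and (B2), $B\cap F(B)\cap G(B)\subset\operatorname{int}B$. By compactness, for large $n$, any point $u$ such that $Gu$, $u$ and $Fu$ are all within $1/n$ of $B$ belongs to $B$. So for large $n$ we have $F^jz_n\in B$ for all $j\ge1$. In particular $z_n\in G(B)$. Also $t(z_n)<1$ for large $n$, since $E$ is compact and misses $B^+$.

For large $n$, one of the following three cases occurs.

- If $t(z_n)\le-1$, then $Fz_n\in E$.
- If $t(z_n)>-1$, then $z_n\in B$ by (B1). If also $t(Gz_n)\le-1$, then $z_n\in E$.
- Otherwise $z_n\in B$ and $t(Gz_n)>-1$. Since $z_n$ is close to $E$, the number $t(Gz_n)$ is close to $-1$. By (B1), $Gz_n$ lies in $B$ and is close to $B^-$. Hence $Gz_n\in E$.

In each case $Fz_n\in N_n$. It follows that $F^jz_n\in N_n$ for all $j\ge1$. This contradicts (4), since $N_n$ and $\Lambda_n$ are disjoint compact sets. ∎

The main step is to produce traps. We let $N$ be the region reachable from the left at a fixed resolution. We then find a periodic pseudo-orbit just outside $N$, and close it by a perturbation supported away from $N$.

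**Proposition 11.** *For every $\delta>0$, the set of maps having a $\delta$-trap contains an open dense subset of $\mathcal U$.*

*Proof.* Fix $g\in\mathcal U$. By (B2), the compact set $E\cup(F(B)\cap B)$ misses $B^+$. So it lies in $\{t\le1-2\sigma\}$ for some $\sigma>0$.

Let $\eta\in(0,\sigma)$ be small. Subdivide $B$ into congruent closed cubes, called *cells*, so that $c$ and $G(c)$ have diameter less than $\eta/3$ in the chart $W$ for every cell $c$.

**Step 1: the set $N$.** Call a cell $c$ *reachable* if there are cells $c_0,\dots,c_l=c$, with $l\ge0$, such that
$$c_0\cap E\ne\emptyset,\qquad F(c_j)\cap c_{j+1}\ne\emptyset\quad(0\le j<l). \tag{5}$$
Let $N$ be the union of the reachable cells, and let $V$ be the union of the other cells. Both sets are compact, $B=N\cup V$, and
$$V\cap E=\emptyset,\qquad V\cap F(N)=\emptyset,\qquad B^-\subset N\subset\{t\le1-\sigma\}. \tag{6}$$

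Put $\Omega=\operatorname{int}B\setminus N$. A *border cell* is a cell that is not reachable but meets $N$. By (6), both $N$ and $V$ are nonempty. Since $B$ is connected, border cells exist. Their interiors lie in $\Omega$.

**Step 2: a map on border cells.** *For each border cell $v$ there is a border cell $v'$ such that $G(v)\cup\operatorname{int}v'$ lies in a connected subset of $\Omega$ of diameter less than $\eta$.*

Choose a reachable cell $c$ and a point $x\in c\cap v$. We first show that $c$ meets $F(N)$. By (5), it meets $F(N)$ or $E$. Suppose it meets $E$. Since $x\notin E$, the intermediate value theorem gives a point of $c$ at which $t\circ G=-1$. By (B1), its $G$-image lies in $B^-\subset N$. So $c$ meets $F(N)$ in this case too.

Follow a straight segment in $c$ from $x$ to a point of $F(N)$, and let $w$ be its first point in $F(N)$. By (6), $w\ne x$. Put
$$A=G\big(v\cup[x,w)\big).$$
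This set is connected, has diameter less than $2\eta/3$, and is disjoint from $N$. Its closure contains $G(w)\in N$, so $t<1$ on $A$.

We have $t>-1$ on $G(v)$, because $v$ misses $E$. A point of $A$ with $t=-1$ would lie in $B^-\subset N$ by (B1), which is impossible. By connectedness, $|t|<1$ on $A$. Now (B1) gives $A\subset\Omega$.

There are finitely many cells and $G(w)\in\overline A$. So some cell $v'$ meets $A$ and contains $G(w)$. It is not reachable, since it meets $A$, and it meets $N$ at $G(w)$. Hence it is a border cell. The set $A\cup\operatorname{int}v'$ is connected, lies in $\Omega$, and has diameter less than $\eta$.

**Step 3: a periodic orbit outside $N$.** The map $v\mapsto v'$ on the finite set of border cells has a cycle of distinct cells $v_i$, $i\in\mathbb Z/m\mathbb Z$, with $v_{i+1}=v_i'$. Let $p_i$ be the centre of $v_i$.

By Step 2 and Lemma 6, there is $\chi\in H_\mu$, with compact support in $\Omega$, such that
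$$\chi(p_{i+1})=G(p_i),\qquad |\chi(x)-x|\le2^{d+2}\eta\quad(x\in B).$$
Put $g_1=g\chi$. This is arbitrarily close to $g$ when $\eta$ is small. By (B0), on $B$ we have
$$F_1:=g_1^k=F\chi,\qquad G_1:=g_1^{-k}=\chi^{-1}G .$$
Since $\chi$ preserves $\Omega$ and fixes every other point, we have $g_1\in\mathcal U$, $E_{g_1}=E$ and $F_1(N)=F(N)$. Moreover $F_1(p_{i+1})=p_i$. So the points $p_i$ form a periodic orbit of $F_1$ in $\Omega$.

**Step 4: the pseudo-orbit.** Choose cells as in (5) with $c_l\cap v_1\ne\emptyset$. Choose points $x_j\in c_j$, with $x_0\in E$. Recall that $F_1(p_1)=p_0$. By uniform continuity of $F$ and the bound on $\chi$, all errors of the sequence
$$x_0,\dots,x_l,p_0$$
with respect to $F_1=F\chi$ tend to $0$ with $\eta$, uniformly in the choices made. Take $\eta$ so small that they are less than $\delta$.

We may assume $t(G_1x_0)<-1$. Indeed, if $t(G_1x_0)=-1$, then $G_1x_0\in B^-$ by (B1). We put this point at the start of the sequence, relabel, and use (B2).

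**Step 5: persistence.** By (6) and compactness, there are a neighbourhood $U$ of $p_0$ and an arbitrarily small open neighbourhood $\mathcal V\subset\mathcal U$ of $g_1$ such that every $h\in\mathcal V$ satisfies:

1. $t\circ h^{-k}>-1$ on $V$, and $h^k(N)\cap V=\emptyset$;
2. $x_0\in E_h$, and $x_0,\dots,x_l,u$ is a $\delta$-pseudo-orbit of $h^k$ for every $u\in U$;
3. $h^{kj}(U)\subset\Omega$ for $0\le j<m$.

Property 1 gives $E_h\subset N$ and $h^k(N)\cap B\subset N$.

The least period $q$ of $p_0$ under $g_1$ divides $km$. Apply Lemma 8 in a sufficiently small neighbourhood of $p_0$. It gives a nonempty open set $\mathcal V'\subset\mathcal V$ of maps having a block of period $q$ inside $U$.

By Lemma 7, every $h\in\mathcal V'$ has a nonempty compact set $\Lambda_0\subset U$ with $h^{km}(\Lambda_0)=\Lambda_0$. The set
$$\Lambda=\bigcup_{j=0}^{m-1}h^{kj}(\Lambda_0)$$
satisfies $h^k(\Lambda)=\Lambda$, and it lies in $B\setminus N$ by property 3. Property 2, with $u\in\Lambda_0$, supplies the required pseudo-orbit.

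Thus every $h\in\mathcal V'$ has a $\delta$-trap. Since $\mathcal V'$ can be taken inside any neighbourhood of $g$, the proposition follows. ∎

*Proof of Theorem B.* Apply Proposition 11 with $\delta=1/n$ for all $n$, and then Lemma 10. The conclusion of Theorem B holds outside a meagre subset of each set $\mathcal U$. By Corollary 9, the union of all these sets $\mathcal U$ is open and dense in $H_\mu$. Since $H_\mu$ is separable and metrizable, countably many of them have the same union. So the conclusion holds outside a meagre subset of $H_\mu$. ∎

## References

1. A. D. Barwell, C. Good, P. Oprocha, *Shadowing and expansivity in subspaces*, Fund. Math. 219 (2012), 223–243.
2. R. H. Bing, *Partitioning a set*, Bull. Amer. Math. Soc. 55 (1949), 1101–1110.
3. J. Bobok, J. Činč, P. Oprocha, S. Troubetzkoy, *S-limit shadowing is generic for continuous Lebesgue measure-preserving circle maps*, Ergodic Theory Dynam. Systems 43 (2023), 78–98; arXiv:2104.03999.
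4. J. Bobok, J. Činč, P. Oprocha, S. Troubetzkoy, *Periodic points and shadowing property for generic Lebesgue measure preserving interval maps*, arXiv:2103.14309.
5. J. Bobok, J. Činč, P. Oprocha, S. Troubetzkoy, *Continuous Lebesgue measure-preserving maps on one-dimensional manifolds: a survey*, arXiv:2303.17873.
6. M. Brown, *Locally flat imbeddings of topological manifolds*, Ann. of Math. 75 (1962), 331–341.
7. F. Daalderop, R. Fokkink, *Chaotic homeomorphisms are generic*, Topology Appl. 102 (2000), 297–302.
8. P.-A. Guihéneuf, T. Lefeuvre, *On the genericity of the shadowing property for conservative homeomorphisms*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1606.02924.
9. N. Kawaguchi, *S-limit shadowing implies the denseness of chain components with the shadowing property*, arXiv:2307.15303.
10. P. Kościelniak, M. Mazur, P. Oprocha, P. Pilarczyk, *Shadowing is generic—a continuous map case*, Discrete Contin. Dyn. Syst. 34 (2014), 3591–3609.
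11. M. Mazur, P. Oprocha, *S-limit shadowing is $C^0$-dense*, J. Math. Anal. Appl. 408 (2013), 465–475.
12. J. Meddaugh, *On genericity of shadowing in one dimension*, Fund. Math. 255 (2021), 1–18.
13. J. Meddaugh, E. Stephens, *Shadowing and inverse shadowing in spaces retractable onto graphs*, arXiv:2608.28845.
14. J. C. Oxtoby, S. M. Ulam, *Measure-preserving homeomorphisms and metrical transitivity*, Ann. of Math. 42 (1941), 874–920.
15. S. Yu. Pilyugin, O. B. Plamenevskaya, *Shadowing is generic*, Topology Appl. 97 (1999), 253–266.
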